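\documentclass[11pt,a4paper]{article}
\usepackage{times,url,amssymb,amsmath,amsthm}
\title{On Invisibility Graphs of Sets in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Two points of a set $X\subset\R^d$ are adjacent in the invisibility graph of $X$ if the segment between them leaves $X$. We construct sets in $\R^4$ for which the clique number of this graph, its chromatic number, and the least number of convex sets with union $X$ take any prescribed values $2\le a\le b\le c$. We also construct compact sets in $\R^4$ with chromatic number four which need arbitrarily many convex sets. This answers the four-dimensional case of a question of Cibulka, Korbel\'a\v{r}, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr. Along the way, we find simplicial $4$-polytopes in which almost all vertices are needed to meet every facet.
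\end{abstract}

\section{Introduction}

There are several ways to measure how far a set is from being convex. One can look for many points of which no two see each other within the set. One can split the set into few parts so that any two points of a part see each other. Or one can ask for few parts that are actually convex. The comparison of these measures goes back to Valentine~\cite{V}, and it has been carried out for closed sets (see~\cite{KPS}), for planar sets (see~\cite{MV}) and for complements of finite sets (see~\cite{KP}). Here we compare them in dimension four.

The {\em invisibility graph} of $X\subset\R^d$ has vertex set $X$, and $xy$ is an edge if the segment from $x$ to $y$ is not contained in $X$. We write $\omega(X)$ and $\chi(X)$ for its clique number and its chromatic number. The {\em convexity number} $\gamma(X)$ is the least number of convex sets whose union is $X$. Convex subsets of $X$ are independent in the graph, so
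$$\omega(X)\le\chi(X)\le\gamma(X).$$

Matou\v{s}ek and Valtr~\cite{MV} proved $\gamma(X)=O(\omega(X)^3)$ for closed planar sets, and conjectured that $\gamma$ is bounded in terms of $\chi$ for all planar sets. Cibulka, Korbel\'a\v{r}, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite{C} confirmed the conjecture, and showed that it does not extend to high dimensions.

\begin{proposition}[\cite{C}]\label{known}
There is an increasing function $f$ with $\gamma(X)\le f(\chi(X))$ for all $X\subset\R^2$ of finite chromatic number. In $\R^5$, there are sets with $\chi(X)=2$ and arbitrarily large $\gamma(X)$.
\end{proposition}

They ask whether such a function exists in $\R^3$, and whether it exists in $\R^4$. We answer the second question. The first one is not settled here.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item For every $k$, there is a compact star-shaped set $Y\subset\R^4$ with $\chi(Y)\le4$ and $\gamma(Y)\ge k$.
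\item For all integers $2\le a\le b\le c$, there is a set $X\subset\R^4$, obtained from a convex polytope by deleting finitely many boundary points, with $\omega(X)=a$, $\chi(X)=b$ and $\gamma(X)=c$.
\item There is a set $Z\subset\R^4$ with $\chi(Z)=2$ which is not a union of finitely many convex sets.
\end{enumerate}
\end{theorem}

In Section~\ref{sec4} we will see that the chromatic number in part~1 and the dimension in part~2 cannot be lowered. Letting $k$ grow in part~1 gives the answer to the question.

\begin{corollary}
In $\R^4$, no function of $\chi$ bounds $\gamma$, even for compact star-shaped sets.
\end{corollary}

Our construction resembles the one by which Pfender~\cite{P} separated $\chi$ from $\omega$ for visibility graphs of finite point sets. He plants a triangle-free graph of large chromatic number in a background, the lattice $\Z^2$, which does all the blocking and has clique number only four. One prime for each pair of points keeps the pairs from interfering, and the whole set has clique number at most $4+2$. In our setting, the planted object is a system of triples of large chromatic number, on points which all see each other. The background in part~1 is a union of three convex sets which walls in a hole in every triple, and the whole set has chromatic number at most $3+1$. In place of a prime, each triple gets a supporting hyperplane of its own.

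Putting holes into faces of a polytope is also the method of~\cite{C}, where cyclic polytopes are used. The main new step is the construction of a suitable polytope in $\R^4$.

\section{Proof of the Theorem}

The polytopes come from the case $d=4$ of the next lemma, whose proof is postponed to Section~\ref{sec3}.

\begin{lemma}\label{lem}
For every $d\ge4$ and $0<\varepsilon<1$, there are a simplicial $d$-polytope $P$, with $n$ vertices say, and a family $\F$ of facets of $P$ such that:
\begin{enumerate}
\item Any two members of $\F$ share at most one vertex.
\item Every set of at least $\varepsilon n$ vertices of $P$ contains all vertices of some member of $\F$.
\end{enumerate}
\end{lemma}

Thus a set of vertices meeting every facet has more than $(1-\varepsilon)n$ elements. How large this proportion can be is a question studied by Briggs, Dobbins and Lee~\cite{BDL} and by Novik and Zheng~\cite{NZ}. Lee and Nevo~\cite{LN} showed that the faces of triangulated spheres can form hypergraphs of unbounded chromatic number, and Dobbins and Lee~\cite{DL} obtained proportions tending to one for polytopes of dimension at least five. We know of no earlier example among $4$-polytopes.

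Call a family $\T$ of triangular $2$-faces of a polytope {\em linear} if any two members share at most one vertex. Let $\chi(\T)$ be the least number of colors for the vertices such that no member of $\T$ has three vertices of the same color. Apply Lemma~\ref{lem} with $d=4$ and $\varepsilon=1/k$, where $k\ge2$, and pick one triangle in each member of $\F$. Every $k$-coloring has a class of at least $n/k$ vertices, so we get a linear family $\T$ with $\chi(\T)>k$.

We will use two simple facts. If $\Phi$ is a face of a polytope $P$ and $S\subset P$, then
\begin{equation}\label{face}
\conv(S)\cap\Phi=\conv(S\cap\Phi).
\end{equation}
And if a set $X$ contains the vertices of all triangles in $\T$ but none of their centroids, then no convex subset of $X$ contains the three vertices of such a triangle, so
\begin{equation}\label{lower}
\gamma(X)\ge\chi(\T).
\end{equation}

\medskip\noindent{\em Part 1.}
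Take $P$ and $\T$ as above. For $T\in\T$, let $h_T$ be an affine function which is zero on $T$ and positive on $P\setminus T$. Extend the barycentric coordinates of $T$ to affine functions $\lambda_{T,1},\lambda_{T,2},\lambda_{T,3}$ on $\R^4$. For a large number $M$, define
$$C_{T,j}=\{x\in P:\lambda_{T,j}(x)>\tfrac14+Mh_T(x)\},\qquad O_T=C_{T,1}\cap C_{T,2}\cap C_{T,3},$$
and let
$$Y=P\setminus\bigcup_{T\in\T}O_T.$$
The sets $O_T$ are relatively open in $P$, so $Y$ is compact.

We now choose $M$. Let $W$ be the union of all segments between vertices of $P$, and let $T^*$ be the set of points of $T$ whose barycentric coordinates are all at least $1/4$. By~\eqref{face}, $W$ meets $T$ only in the sides of $T$. Hence there is a $\delta>0$ such that every $T^*$ has distance more than $2\delta$ from $W$. Fix an interior point $o$ of $P$.

If we replace $>$ by $\ge$ in the definition of $C_{T,j}$, we get compact sets which decrease to $\{x\in T:\lambda_{T,j}(x)\ge1/4\}$ as $M\to\infty$. A decreasing family of compact sets eventually lies in any given neighborhood of its intersection. Moreover, two triangles of $\T$ are disjoint or meet in a single vertex. So for $M$ large enough, the following hold for all $T\ne T'$ in $\T$ and all $i,j$:
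\begin{enumerate}
\item[(a)] Every point of $O_T$ is within $\delta$ of $T^*$.
\item[(b)] Every point of $C_{T,i}\cap C_{T',j}$ is within $\delta$ of a vertex of $P$.
\item[(c)] The point $o$ is not in $C_{T,j}$.
\end{enumerate}

By (a), all vertices of $P$ are in $Y$. The centroid of $T$ is in $O_T$, so $\gamma(Y)>k$ by~\eqref{lower}. If $x\in Y$ and $T\in\T$, then $x\notin C_{T,j}$ for some $j$. By (c), the segment $ox$ lies in the convex set $P\setminus C_{T,j}$ and misses $O_T$. Thus $Y$ is star-shaped.

The background consists of the three convex sets
$$K_j=P\setminus\bigcup_{T\in\T}C_{T,j}\subset Y,\qquad j=1,2,3.$$
It remains to show that $B=Y\setminus(K_1\cup K_2\cup K_3)$ is independent. A point $x\in B$ lies in $C_{T_1,1}\cap C_{T_2,2}\cap C_{T_3,3}$ for some $T_1,T_2,T_3\in\T$. These triangles are not all equal, because $x\in Y$. By (b), $x$ is within $\delta$ of a vertex. Therefore a segment between two points of $B$ stays within $\delta$ of $W$, and by (a) it misses every $O_T$. This gives $\chi(Y)\le3+1$.

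\medskip\noindent{\em Part 2.}
We use connected sums (see~\cite[Section 3.2]{RG}). Given simplicial $4$-polytopes $P$ and $Q$ with one chosen facet in each, $Q$ has a projective image $Q'$ such that $P\cap Q'$ is the chosen facet of both, and $P\cup Q'$ is a simplicial polytope whose proper faces are those of $P$ and $Q'$ other than this facet.

Start with a simplicial $4$-polytope carrying a linear family of chromatic number more than $c+4$. Choose a facet and discard all triangles meeting it. This lowers the chromatic number by at most four, as the vertices of the facet could be given new colors. Discarding one further triangle lowers it by at most one. So we can reach a linear family $\T$ with $\chi(\T)=c$ which avoids the chosen facet.

Let $G$ be the disjoint union of a complete graph on $a$ vertices and a triangle-free graph of chromatic number $b$ (see~\cite{M}). In a cyclic $4$-polytope with $|V(G)|+4$ vertices, any two vertices span an edge. Choose a facet of it, and realize $G$ by edges among the vertices outside this facet.

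Let $P$ be the connected sum of the two polytopes. Call the edges of $G$ and the triangles of $\T$ the {\em marked faces}, and obtain $X$ from $P$ by deleting their centroids. Two marked faces have at most one point in common, which is then a vertex, and no marked edge meets a marked triangle. By~\eqref{face}, two points of $X$ are adjacent if and only if they lie in a common marked face, on opposite rays from its centroid.

The points of $X$ in one marked face induce a bipartite graph. A point which is not a vertex of $P$ has all its neighbors in one marked face, so it is in no clique of size three. Two vertices of $P$ are adjacent exactly if they form an edge of $G$. Hence $\omega(X)=a$ and $\chi(X)\ge b$.

Color $G$ properly with $b$ colors, and give each half of a marked edge the color of its end vertex. In a marked triangle, on each line through the centroid, give one ray color $1$ and the opposite ray color $2$. No two vertices of a triangle are on opposite rays, so we can do this with all three vertices receiving color $1$. Then the colorings of different triangles agree where they meet. Giving all other points color $1$ shows that $\chi(X)=b$.

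By~\eqref{lower}, $\gamma(X)\ge c$. For the converse, color the vertices with $c$ colors so that no marked face has all its vertices of one color, and color the marked edges as before. A marked triangle $T=uvw$ has a vertex, say $u$, whose color differs from the colors of the other two. Cut $T\cap X$ along the line through the centroid parallel to $vw$, assigning one ray of this line to each side. Both pieces are convex. Color the piece containing $u$ like $u$, and the other piece like $v$, except that $w$ keeps its color. Color the points outside the marked faces arbitrarily. Each color class now meets each marked face within a convex set which avoids its centroid. By~\eqref{face}, the convex hull of each class lies in $X$, so $\gamma(X)=c$.

\medskip\noindent{\em Part 3.}
Form connected sums repeatedly, each time transforming only the new summand and discarding its triangles that meet the gluing facet. This gives polytopes $P_1\subset P_2\subset\cdots$ and linear families $\T_1\subset\T_2\subset\cdots$ such that $\T_m$ consists of faces of $P_m$ and $\chi(\T_m)\ge m$. Let $Z$ be the union of the $P_m$ with the centroids of all these triangles deleted. By~\eqref{lower}, $\gamma(Z)$ is infinite. Color the triangles by rays with two colors as in part~2, and give all other points color $1$. If a segment between two points of $Z$ contains the centroid of a triangle $T$, choose $m$ such that $P_m$ contains the segment and $T\in\T_m$. Then both ends lie in $T$, on opposite rays, and have different colors. Thus $\chi(Z)=2$.\qed

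\section{Proof of Lemma~\ref{lem}}\label{sec3}

We first build a hypergraph from random words, and then turn its edges into facets. Exposing the words letter by letter is the method of Chen, Pach, Szegedy and Tardos~\cite{CPST} for empty axis-parallel rectangles. Turning empty orthants into faces by exponentiation is a device known from Scarf complexes (see~\cite{BHS,BPS}).

Set
$$\eta=\varepsilon/2,\qquad r=\lceil4d/\eta\rceil,\qquad q=(d+1)^{-r},\qquad L=\lceil4d/(q\eta)\rceil,$$
and take an integer $N\ge2d(d+1)^L/\eta$. To each $i\in[N]=\{1,\ldots,N\}$ assign a word $w_1(i)\ldots w_L(i)$, with all letters chosen independently and uniformly from $\{0,1,\ldots,d\}$. For $1\le t\le L$, two indices are in the same {\em $t$-class} if their words agree in the first $t-1$ letters. Indices $i_1<\cdots<i_d$ of one $t$-class form an {\em edge of level $t$} if
\begin{enumerate}
\item[(*)] $w_t(i_j)=j$ for $1\le j\le d$, and $w_t(i)=0$ for every other index $i$ of this class with $i_1<i<i_d$.
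\end{enumerate}

Two indices lie in at most one common edge. Indeed, the level $t$ of such an edge is the first position in which their words differ. List the members of their $t$-class with nonzero $t$-th letter in increasing order. The edge is a block of consecutive terms with letters $1,\ldots,d$, and such a block is determined by any one of its terms.

Next we show that, for some choice of the words, every $S\subset[N]$ with $|S|\ge\eta N$ contains an edge. Fix $S$ and $t$, and condition on the first $t-1$ letters of all words. In each $t$-class, split the elements of $S$, in increasing order, into groups of $d$, with fewer than $d$ left over. At most $d(d+1)^L\le\eta N/2$ elements are left over in total, so there are at least $\eta N/(2d)$ groups.

The {\em window} of a group consists of all members of its class from the first element of the group to the last. The windows are disjoint, so at most $N/r\le\eta N/(4d)$ of them have more than $r$ elements. Each of the remaining groups, of which there are at least $\eta N/(4d)$, satisfies (*) with probability at least $q$. These events depend on disjoint sets of letters. Hence the conditional probability that $S$ contains no edge of level $t$ is at most $\exp(-q\eta N/(4d))$.

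The edges of level $t$ are determined by the first $t$ letters, so we may multiply these bounds. The probability that $S$ contains no edge at all is at most
$$\exp\bigl(-Lq\eta N/(4d)\bigr)\le e^{-N}.$$
There are at most $2^N<e^N$ sets $S$, so the desired words exist. We fix them from now on.

Let $\pi$ be a permutation of $\{0,\ldots,d\}$ with $\pi(0)=0$, $\pi(3)=1$ and $\pi(2)=d$. Define integer functions on $[N]$ by
$$\varphi_1(i)=-i,\qquad\varphi_2(i)=\sum_{t=1}^L\pi(w_t(i))(d+1)^{L-t},\qquad\varphi_3(i)=-\varphi_2(i),\qquad\varphi_d(i)=i,$$
and, if $d\ge5$,
$$\varphi_j(i)=\sum_{t:\,w_t(i)=j}2^{L-t}\qquad\mbox{for }4\le j\le d-1.$$
Every edge $i_1<\cdots<i_d$, of level $t$ say, has the following two properties.
\begin{enumerate}
\item[(i)] $\varphi_j(i_\ell)<\varphi_j(i_j)$ whenever $\ell\ne j$.
\item[(ii)] For every $i$ outside the edge, $\varphi_j(i)>\varphi_j(i_j)$ for some $j$.
\end{enumerate}
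Property (i) is clear for $j=1$ and $j=d$. For the other $j$, the comparison is decided by the $t$-th letter, which is the first one in which the words differ, and (i) follows from (*). If (ii) fails for $i$, then $i_1<i<i_d$ and $\varphi_2(i_3)\le\varphi_2(i)\le\varphi_2(i_2)$. Written in base $d+1$ with $L$ digits, the two bounds have the same first $t-1$ digits, and the lower one has $t$-th digit $1$. So $i$ is in the $t$-class of the edge and $w_t(i)\ne0$, contrary to (*).

For a large number $R$, consider the points
$$v_i=\bigl(R^{\varphi_1(i)},\ldots,R^{\varphi_d(i)}\bigr)\in\R^d,\qquad i\in[N].$$
Fix an edge, and apply the linear map which divides the $j$-th coordinate by $R^{\varphi_j(i_j)}$ for each $j$. By (i), the image of $v_{i_j}$ tends to the $j$-th unit vector as $R\to\infty$. So for large $R$, these $d$ images span a hyperplane $\sum_jc_jx_j=1$ with all $c_j>1/2$. By (ii), the image of every other point has positive coordinates, one of which is at least $R$, and thus satisfies $\sum_jc_jx_j>R/2>1$.

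Choose $R$ large enough for all edges at once. Then the points of each edge span a hyperplane which has all other points strictly on one side. This remains true after a small perturbation which puts the $v_i$ in general position. Their convex hull $P$ is then a simplicial $d$-polytope, and the edges give a family $\F$ of facets with property~1.

The indices lying in no edge number fewer than $\eta N$, and all other indices give vertices of $P$. Hence $n\ge N/2$. A set of at least $\varepsilon n$ vertices therefore has at least $\eta N$ elements and contains an edge, which is property~2.\qed

\section{Further Questions}\label{sec4}

Together with Proposition~\ref{known}, Theorem~\ref{main} leaves $\R^3$ as the only space in which we do not know whether $\chi$ bounds $\gamma$. Deleting boundary points of a polytope cannot give a counterexample there, and a closed counterexample needs four colors in any dimension.

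\begin{proposition}
\leavevmode
\begin{enumerate}
\item If $X$ is obtained from a $3$-polytope by deleting boundary points and $\chi(X)$ is finite, then $\gamma(X)\le5f(\chi(X))^4+1$.
\item If $X\subset\R^d$ is closed and $\chi(X)\le3$, then $\gamma(X)=\chi(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first statement, let $g=f(\chi(X))$. For each facet $\Phi$, Proposition~\ref{known} gives a labeling of $X\cap\Phi$ with $g$ labels such that each label class has its convex hull in $X$. Split the points of $X$ on the boundary of the polytope into finitely many pieces, according to the smallest face containing them and their labels. Join each piece to the facets containing it, by edges carrying the corresponding labels. This bipartite graph is planar. By a theorem of Alon and Marshall~\cite{AM}, a planar graph with $g$ edge labels has a vertex coloring with at most $5g^4$ colors in which the label of an edge is determined by the colors of its ends. So the pieces of one color meet each facet within one label class, and by~\eqref{face} the convex hull of their union lies in $X$. One more convex set covers the interior.

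For the second statement, extend the classes of an optimal coloring to maximal independent sets, and suppose that one of these, $A$, is not convex. Then some $x\notin A$ lies between two points $u,v\in A$, and by maximality $x$ is adjacent to some $w\in A$. The triangle $\Delta=uvw$ has its sides in $X$ but is not contained in $X$. We work in its plane. Since $X$ is closed, there is an open ellipse $E\subset\Delta\setminus X$ of largest area. After an affine map, $E$ is the unit disk.

We claim that $\partial E$ contains three points of $X$. Otherwise some nonconstant affine function $\ell$ vanishes on $\partial E\cap X$. Take $\mu>0$ smaller than the mean of $\ell^2$ on $\partial E$, and consider the ellipses
$$E_s=\{y:|y|^2-1<s(\ell(y)^2-\mu)\}$$
for small $s>0$. Their area has derivative $\frac12\int_{\partial E}(\ell^2-\mu)>0$ at $s=0$. They miss $X\cap\{\ell^2\le\mu\}$, since $|y|\ge1$ on $X$. They also miss $X\cap\{\ell^2\ge\mu\}$, which has positive distance from $E$. As $E_s$ meets $E$ and misses the sides of $\Delta$, it lies in $\Delta\setminus X$. This contradicts the choice of $E$.

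The three points are pairwise adjacent. The tangent to $E$ at any one of them has a vertex of $\Delta$ strictly on the side of $E$, and the point is adjacent to this vertex. So none of the three is in $A$, and $\chi(X)\ge4$, a contradiction.
\end{proof}

One may also ask how many vertices are really needed in Lemma~\ref{lem}. For fixed $d$, our proof uses a number that is doubly exponential in $1/\varepsilon$, and we have made no attempt to reduce it.

\end{document}
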